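\documentclass[pra,twocolumn,aps,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Model-independent description of the superfluid transition \\
of a mass-imbalanced unitary Fermi gas in species-selective traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the superfluid transition of a trapped unitary Fermi mixture depends on the ratio $r_\omega$ of the trap frequencies of its light and heavy components.
The analysis uses the local-density approximation and stated general properties of the equation of state, and it allows for first-order transitions, modulated phases, and superfluid shells.
For K-Dy and Li-Cr mixtures above a threshold polarization, the critical temperature in units of the Fermi temperature of the heavy atoms grows as $r_\omega/\ln r_\omega$, and the critical entropy diverges as $\ln r_\omega$.
Both prefactors are ground-state quantities, which we bracket with published data.
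For equal masses the same temperature ratio stays bounded.
We also derive inequalities valid at every $r_\omega$, which explain the trends of the self-consistent $t$-matrix phase diagram and exclude its extrapolated pair of lower critical polarizations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A two-component Fermi gas at a broad Feshbach resonance has no interaction length scale, and its thermodynamics is universal \cite{Ho}.
When the two components are different elements, they can also be confined independently.
The ratio $r_\omega=\omega_L/\omega_H$ of the trap frequencies of the light ($L$) and heavy ($H$) atoms then becomes a control parameter, along with the temperature and the polarization.
The mixtures $^{40}$K-$^{161}$Dy \cite{Ravensbergen} and $^{6}$Li-$^{53}$Cr \cite{Neri} offer this possibility.

Early theoretical work relied on mean-field theory and found phase separation, Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) order, and superfluid shells \cite{Lin,Pao,Parish,Baarsma}.
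Correlations were then included at zero temperature, by quantum Monte Carlo \cite{Gezerlis} and by a model equation of state for the normal phase \cite{Bausmerth}.
In particular, Bausmerth \emph{et al.} showed that in the ground state an untrapped heavy species can be held in a superfluid by the light one (see also Ref.~\cite{Orso}).
For equal masses, Bulgac and Forbes \cite{Bulgac} and Chevy \cite{Chevy} showed how strongly thermodynamics alone constrains the ground-state equation of state.

The most detailed finite-temperature phase diagram of the trapped K-Dy mixture that we know of is due to Pini, Pieri, Grimm, and Calvanese Strinati \cite{Pini}.
It was obtained numerically in the self-consistent $t$-matrix approximation, for a continuous transition at the trap center.
These authors found that the critical temperature $T_c$ at equal populations increases with $r_\omega$, up to their largest value $r_\omega=80$.
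They also found that the upper critical polarization drifts toward unity while the corresponding temperature appears to saturate.
The law of the increase was left open, and first-order transitions, FFLO phases, and shells were not treated.

A separate line of work uses a tight or species-selective trap to move entropy into a weakly confined reservoir \cite{StamperKurn,Viverit,Onofrio,Catani,Karpov}.
The mechanism found below belongs to this family.
Its distinctive feature is that the reservoir is one of the two pairing species, and is bound to the core only by the resonant interaction.

In this article we obtain the dependence on $r_\omega$ analytically, without choosing an approximation for the many-body problem.
The inputs are the local-density approximation and three assumptions listed in Sec.~\ref{sec:theo}.
These are standard physical properties of the unitary gas, but we do not derive them from the Hamiltonian.

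Our main result is the large-$r_\omega$ law
\begin{equation}
\frac{T_c}{T_{FH}}\simeq\frac{\gamma}{3}\left(\frac{N_L}{N_H}\right)^{1/3}\frac{r_\omega}{\ln r_\omega}
\qquad (N_H>R_cN_L),
\label{eq:intro}
\end{equation}
where $T_{FH}$ is the Fermi temperature of the trapped heavy atoms, and $\gamma$ and $R_c$ are ground-state constants.
In addition, we show that
(i) for $N_H<R_cN_L$ superfluidity disappears at large $r_\omega$;
(ii) the critical entropy diverges logarithmically;
(iii) Eq.~(\ref{eq:intro}) has no counterpart for equal masses; and
(iv) the critical polarizations obey inequalities at every $r_\omega$, one of which is violated by the values extrapolated in Ref.~\cite{Pini}.

Section~\ref{sec:theo} states the assumptions.
Section~\ref{sec:homo} bounds the required properties of the homogeneous gas, Sec.~\ref{sec:trap} treats the trapped gas, and Sec.~\ref{sec:concl} summarizes the results and their limits.

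\section{Theoretical approach}
\label{sec:theo}

This Section sets out the properties of the equation of state on which the rest depends.
We use $\hbar=k_B=1$ and $r_m=m_L/m_H$.
The pressure of the homogeneous mixture is $\mathcal P(\mu_L,\mu_H,T)$, and the densities are $n_\sigma=\partial\mathcal P/\partial\mu_\sigma$, with jumps at first-order transitions.
A superscript $0$ denotes the ideal gas of one species.
By ``superfluid'' we mean any phase with a condensate of $L$-$H$ pairs, uniform or modulated.
Intraspecies $p$-wave pairing at exponentially low temperature \cite{Schwenk} is not counted.

\emph{(A1) Stability and scale invariance.}
For $T\ge0$ the pressure is finite, continuous, convex, nondecreasing in each argument, and homogeneous of degree $5/2$.
It reduces to $\mathcal P^0_L$ for $\mu_H\to-\infty$ and to $\mathcal P^0_H$ for $\mu_L\to-\infty$.
This presupposes the absence of the Efimov effect \cite{Petrov} and of few-body resonances.

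\emph{(A2) Dilute limit.}
There are constants $B$ and $C$ such that, with $s=T+\max(\mu_H,0)$,
\begin{align}
n_L&\le C s^{3/2}e^{\mu_L/s}\quad\text{for }\mu_L\le-Bs,
\label{eq:dilute}\\
|n_H-n_H^0|&\le C\,n_L\quad\text{everywhere}.
\label{eq:drag}
\end{align}
Equation~(\ref{eq:dilute}) expresses the Boltzmann statistics of dilute light impurities, whose binding energy is at most of order $s$.
Equation~(\ref{eq:drag}) says that each light atom displaces a bounded number of heavy atoms.

\emph{(A3) Continuity of the phase boundary at $T=0$.}
Let $\eta=\mu_H/\mu_L$ for $\mu_L>0$.
At $T=0$ the superfluid occupies a sector $\eta^-<\eta<\eta^+$, and every point of this sector has a superfluid neighborhood in $(\mu_L,\mu_H,T)$.
Conversely, for every $\eta'\le0$ with $\eta'<\eta^-$, there is an $\ell_0>0$ such that the gas is normal whenever
\begin{equation}
\mu_H\le\eta'\mu_L\quad\text{and}\quad\mu_H\le-\ell_0T .
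\label{eq:normal}
\end{equation}
Nothing is assumed about the order of the transition, or about the shape of the boundary at higher temperature.

The traps are $V_\sigma=k_\sigma r^2$ with $k_\sigma=m_\sigma\omega_\sigma^2/2$.
Anisotropic traps with a common aspect ratio reduce to this form by rescaling the coordinates.
We define
\begin{equation}
\kappa=\frac{k_H}{k_L}=\frac{1}{r_mr_\omega^2},\quad
R=\frac{N_H}{N_L},\quad P=\frac{R-1}{R+1},
\end{equation}
and $T_{F\sigma}=\omega_\sigma(6N_\sigma)^{1/3}$.
In the local-density approximation, with $u=V_L(r)$ and central chemical potentials $\mu_\sigma$,
\begin{equation}
N_\sigma=\frac{2\pi}{k_L^{3/2}}\int_0^\infty\! du\,\sqrt u\;n_\sigma(\mu_L-u,\mu_H-\kappa u,T).
\label{eq:LDA}
\end{equation}
Writing $n_H=n_H^0+(n_H-n_H^0)$ splits the heavy atoms into a free and a bound part, $N_H=N_f+N_b$, with
\begin{equation}
N_f=\Big(\frac{T}{\omega_H}\Big)^3f_3(e^{\mu_H/T}),\qquad |N_b|\le CN_L .
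\label{eq:split}
\end{equation}
Here $f_3(z)=-\mathrm{Li}_3(-z)$.
At all temperatures $N_f\ge[\max(\mu_H,0)]^3/(6\omega_H^3)$, with equality at $T=0$.

\section{Analytic results for \\ the homogeneous system}
\label{sec:homo}

The behavior at large $r_\omega$ will be decided by the sign of $\eta^-$.
In this Section we bound this number, adapting the convexity method of Ref.~\cite{Bulgac} to unequal masses.

At $T=0$ and $\mu_L>0$ we write $\mathcal P=\frac25\alpha[\mu_Lh(\eta)]^{5/2}$, with $\alpha=(2m_L)^{3/2}/(6\pi^2)$.
The densities are $n_\sigma=\alpha\mu_L^{3/2}g_\sigma(\eta)$, where
\begin{equation}
g_L=h^{3/2}(h-\eta h'),\qquad g_H=h^{3/2}h'.
\label{eq:g}
\end{equation}
The $d$th root of a positive convex function that is homogeneous of degree $d>1$ is convex.
Hence $h$ is convex and nondecreasing, which has two consequences.
First, the concentration
\begin{equation}
x=\frac{n_H}{n_L}=\frac{h'}{h-\eta h'}
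\label{eq:x}
\end{equation}
is nondecreasing in $\eta$, since $x'=hh''/(h-\eta h')^2$.
Second, $g_L$ is nondecreasing for $\eta<0$, since $(h-\eta h')'=-\eta h''$.
Kinks of $h$ produce upward jumps in both cases.

Three numbers enter the bound on $\eta^-$.
The first is a number $A$ such that $h=1$ for $\eta\le-A$, so that $\eta^-\ge-A$.
As in Refs.~\cite{Gezerlis,Bausmerth}, we identify the threshold for admitting heavy atoms with the polaron binding energy, in units of the Fermi energy of the light atoms.
This identification assumes that polarons do not bind to each other.
To interpolate between computed mass ratios, we write the Hamiltonian as
\begin{equation}
\hat H=\hat K_L+r_m\hat K_H+(1+r_m)\hat V .
\label{eq:H}
\end{equation}
Both kinetic energies $\hat K_\sigma$ are taken with mass $m_L$, and $\hat V$ is a short-range potential that is resonant for reduced mass $m_L$.
The interaction is then resonant for every $r_m$.
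Since $\hat H$ is linear in $r_m$, its ground-state energy is concave in $r_m$.
The polaron binding energy is thus convex, and linear interpolation gives an upper bound.
Diagrammatic Monte Carlo yields $0.616$ at $r_m=1$ \cite{VanHoucke}, and $0.45353(2)$ at $r_m=1/7$ and $0.46995(16)$ at $r_m=1/22$ \cite{Ramos}.
We may therefore take $A=0.475$ for K-Dy and $A=0.46$ for Li-Cr.

The second number comes from a trial state.
In the symmetric ground state of the balanced equal-mass gas, $\langle\hat K_L\rangle=\langle\hat K_H\rangle$.
Equation~(\ref{eq:H}) then gives the energy per light atom $\frac35\xi(1+r_m)(n_L/\alpha)^{2/3}$, where $\xi=0.376(4)$ \cite{Ku}.
Maximizing the trial pressure over $n_L$ gives
\begin{equation}
h(\eta)\ge\frac{1+\eta}{c},\qquad c=[\xi(1+r_m)]^{3/5}.
\label{eq:trial}
\end{equation}
We use $\xi=0.38$ and round $c$ upward.

The third number is an upper bound $\bar x$ on the concentration on the normal side of $\eta^-$.
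The homogeneous results of Ref.~\cite{Pini} correspond to concentrations $0.36$ for K-Dy and $0.19$ for Li-Cr.
Reference~\cite{Bausmerth} finds $0.42$ for equal masses, falling to about $0.24$ at mass ratio $6.7$, and Ref.~\cite{Gezerlis} finds $0.02(2)$ at mass ratio $6.5$.
We adopt $\bar x=0.40$ for K-Dy and $\bar x=0.25$ for Li-Cr.

Now take $-A\le\eta\le\min(\eta^-,0)$, and use left derivatives.
The tangent to $h$ at $\eta$ lies below $h(-A)=1$, so $h-(\eta+A)h'\le1$.
By Eq.~(\ref{eq:x}) this reads
\begin{equation}
h-\eta h'\le\frac1{1-xA}.
\label{eq:tangent}
\end{equation}
Combining it with $h=(1+x\eta)(h-\eta h')$ and Eq.~(\ref{eq:trial}), we get
\begin{equation}
\frac{1+\eta}{c}\le\frac{1+x\eta}{1-xA}\le\frac{1+\bar x\eta}{1-\bar xA}.
\label{eq:chain}
\end{equation}
If $\eta^-\ge0$, the choice $\eta=0$ gives $\bar xA\ge1-c$.
Hence
\begin{equation}
\bar x<(1-c)/A\quad\Longrightarrow\quad\eta^-<0 .
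\end{equation}
This requires only $\bar x<0.75$ for K-Dy and $\bar x<0.86$ for Li-Cr, far above all the estimates just quoted.
Setting $\eta=\eta^-$ in Eq.~(\ref{eq:chain}) then gives
\begin{equation}
a\equiv\frac{1-c-\bar xA}{1-\bar x(A+c)}\le|\eta^-|\le A .
\label{eq:a}
\end{equation}
Finally, $g_L=(1+x\eta)^{3/2}(h-\eta h')^{5/2}$ is nondecreasing, so Eq.~(\ref{eq:tangent}) implies
\begin{equation}
1\le g_L(\eta)\le K\equiv\frac{(1-\bar xa)^{3/2}}{(1-\bar xA)^{5/2}}\qquad(\eta<\eta^-).
\label{eq:K}
\end{equation}
The values are collected in Table~\ref{tab}.
For equal masses, by contrast, experiment gives the positive value $\eta^-=0.065(20)$ \cite{Nascimbene}.
The model of Ref.~\cite{Bausmerth} places the change of sign near $r_m=0.9$.

\begin{table}[t]
\caption{Inputs $A$, $c$, $\bar x$, and the bounds that follow from Eqs.~(\ref{eq:a}), (\ref{eq:K}), and (\ref{eq:bounds}). Each entry is rounded in the direction that weakens the bounds.}
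\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & K-Dy & Li-Cr\\
\hline
$r_m$ & $40/161$ & $6/53$\\
$A$ & 0.475 & 0.46\\
$c$ & 0.64 & 0.60\\
$\bar x$ & 0.40 & 0.25\\
\hline
$a$ & 0.306 & 0.387\\
$K$ & 1.40 & 1.17\\
$F$ & 0.51 & 0.19\\
\hline
$\gamma$ & $0.28$--$0.475$ & $0.38$--$0.46$\\
$R_c$ & $\le0.24$ & $\le0.054$\\
$P_c$ & $\le-0.61$ & $\le-0.89$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Analytic results for \\ the trapped system}
\label{sec:trap}

In this Section we first derive results valid at every $r_\omega$, and then solve the limit $r_\omega\to\infty$.
We define $T_c$ as the supremum of the temperatures at which \emph{any} part of the cloud is superfluid.

\subsection{Dependence of the polarization on $r_\omega$}
\label{sec:mono}

\emph{For a fixed state $(\mu_L,\mu_H,T)$ at the trap center, $P$ is a nondecreasing function of $r_\omega$.}
To see this, consider the pressure integrated along a line through the center,
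\begin{equation}
\Phi(\mathbf k)=\int_{-\infty}^\infty\! dz\;\mathcal P(\mu_L-k_Lz^2,\mu_H-k_Hz^2,T).
\end{equation}
It is convex in $\mathbf k=(k_L,k_H)$ and homogeneous of degree $-1/2$.
Its gradient gives the atom numbers, $\mathbf N=(N_L,N_H)=-2\pi\nabla\Phi$.
Take two traps $\mathbf k$ and $\mathbf k'$, and rescale $\mathbf k'$ so that $\Phi(\mathbf k')=\Phi(\mathbf k)$.
This changes neither $\kappa'$ nor $R'$.
Convexity gives
\begin{equation}
\mathbf N\cdot\mathbf k'\ge\mathbf N\cdot\mathbf k>0,\qquad
\mathbf N'\cdot\mathbf k\ge\mathbf N'\cdot\mathbf k'>0 .
\end{equation}
Multiplying the two inequalities, we obtain
\begin{align}
0&\ge(\mathbf N\cdot\mathbf k)(\mathbf N'\cdot\mathbf k')-(\mathbf N\cdot\mathbf k')(\mathbf N'\cdot\mathbf k)\nonumber\\
&=N_LN_L'\,k_Lk_L'\,(R'-R)(\kappa'-\kappa),
\label{eq:mono}
\end{align}
which is the statement.
No smoothness of $\mathcal P$ was used, so phase-separated clouds are included.

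It follows that every point of the transition line at the trap center moves toward larger $P$ as $r_\omega$ grows.
The same is then true of the largest and smallest polarizations on that line, as observed numerically in Ref.~\cite{Pini}.

The end point of this motion follows from Eq.~(\ref{eq:split}).
At fixed central state with $T>0$, $\omega_L^3N_L$ has a finite positive limit as $\kappa\to0$, and $\omega_H^3N_f$ is constant.
Therefore $1-P\propto r_\omega^{-3}$, and
\begin{equation}
\frac{T}{T_{FH}}=\big[6f_3(e^{\mu_H/T})\big]^{-1/3}+O(r_\omega^{-3}).
\label{eq:saturation}
\end{equation}
Any fixed feature of the homogeneous phase diagram, such as a tricritical or Lifshitz point, is thus carried to $P=1$ at a finite $T/T_{FH}$.
The apparent saturation of the reentrance temperature at $0.33\,T_{FH}$ in Ref.~\cite{Pini} corresponds to $\mu_H/T\approx2.0$.

A monotonicity property of the temperature also follows if $\partial n_H/\partial\mu_L\ge0$.
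This is expected for an attractive interaction, and is assumed only in this paragraph.
Start from a cloud with a superfluid center, and raise $\omega_L$ at fixed $\omega_H$ and fixed central state.
Then $N_H$ does not increase, and $R$ does not decrease.
Now restore $N_H$ by multiplying $(\mu_L,\mu_H,T)$ by a common factor, which is at least $1$.
The center is still superfluid, at a temperature no lower than before and with no more light atoms.
Hence the highest central transition temperature attainable with $N_H$ heavy atoms and at most $N_L$ light atoms is nondecreasing in $\omega_L$, for all $r_\omega$.

\subsection{The lower critical polarization}
\label{sec:lower}

At $T=0$, and for a central ratio $\eta<0$, Eq.~(\ref{eq:LDA}) becomes $N_\sigma=\mu_L^3J_\sigma/(6\omega_L^3)$ with
\begin{equation}
J_\sigma(\eta,\kappa)=\frac{16}{\pi}\int_0^1\!du\,u^{1/2}(1-u)^{3/2}\,g_\sigma\Big(\frac{\eta-\kappa u}{1-u}\Big).
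\label{eq:J}
\end{equation}
These expressions remain finite at $\kappa=0$, which is the interaction-induced trapping of Ref.~\cite{Bausmerth}.
The integrated pressure $\int d\mathbf r\,\mathcal P$ is convex and homogeneous of degree $4$ in $(\mu_L,\mu_H)$.
The argument used for Eq.~(\ref{eq:x}) therefore shows that $R$ is nondecreasing in $\eta$ at fixed $\kappa$.

Let $\eta^-<0$.
For $\eta<0$ the local ratio of chemical potentials decreases outward, so superfluidity starts at the center, when $\eta=\eta^-$.
The lower critical number ratio is thus $R^-(\kappa)=J_H(\eta^-,\kappa)/J_L(\eta^-,\kappa)$.
Put $b=\kappa+|\eta^-|$.
The substitution $w=bu/(1-u)$, followed for $J_L$ by $w=bv$, gives
\begin{align}
b^{3/2}J_H&=\frac{16}\pi\int_0^\infty\!dw\,\frac{\sqrt w\;g_H(\eta^--w)}{(1+w/b)^4},\\
J_L&=\frac{16}\pi\int_0^\infty\!dv\,\frac{\sqrt v\;g_L(\eta^--bv)}{(1+v)^4}.
\end{align}
The first expression is nondecreasing in $b$ and the second is nonincreasing.
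Together with Eqs.~(\ref{eq:a}) and (\ref{eq:mono}), this yields, for $\kappa'<\kappa$,
\begin{equation}
R^-(\kappa)\le R^-(\kappa')\le\Big(\frac{\kappa+a}{\kappa'+a}\Big)^{3/2}R^-(\kappa).
\label{eq:ratio}
\end{equation}

For K-Dy, $r_\omega=3.6$ and $7$ correspond to $\kappa=0.311$ and $\kappa'=0.082$, so $R^-$ can grow by a factor of at most $2.01$.
The extrapolated polarizations of Ref.~\cite{Pini} are $P^-=-0.992$ and $-0.976$.
They give a factor $3.0$, and more than $2.7$ if their rounding is allowed for.
With the inputs of Table~\ref{tab}, they cannot both be the ground-state critical polarizations of the mixture.
This conclusion concerns only the values at $T=0$, and not the computed finite-temperature curves.

For later use we define, for $\eta<0$,
\begin{equation}
\rho(\eta)=\frac{J_H(\eta,0)}{J_L(\eta,0)},\qquad
\Gamma(\eta)=\frac{|\eta|}{J_L(\eta,0)^{1/3}}.
\end{equation}
These are the values of $N_H/N_L$ and $|\mu_H|/T_{FL}$ in a ground state with untrapped heavy atoms.
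Both functions are continuous, and $\rho$ is nondecreasing.
Since $g_L$ is nondecreasing, $\Gamma$ is strictly decreasing, with $\Gamma(0^-)=0$.
The constants of Eq.~(\ref{eq:intro}) are
\begin{equation}
\gamma=\Gamma(\eta^-),\qquad R_c=\rho(\eta^-),
\end{equation}
and we write $P_c=(R_c-1)/(R_c+1)$.

To bound them, note that at $\eta=\eta^-$ heavy atoms are present only for $u<1-a/A$ in Eq.~(\ref{eq:J}).
In that region $g_L\le K$ and $g_H\le\bar xg_L$, while $g_L=1$ outside.
With $F=(16/\pi)\int_0^{1-a/A}du\,u^{1/2}(1-u)^{3/2}$, we find
\begin{equation}
\frac{a}{[1+(K-1)F]^{1/3}}\le\gamma\le A,\quad
R_c\le\frac{\bar xKF}{1+(K-1)F}.
\label{eq:bounds}
\end{equation}
The results are given in Table~\ref{tab}.

By Eq.~(\ref{eq:ratio}), $R^-(\kappa)\le R_c$.
A ground state with no superfluid must lie entirely on one side of the superfluid sector.
It then has either $R\le R^-(\kappa)$, or a local polarization everywhere at least equal to the upper critical value $p^+$ of the homogeneous gas at $T=0$.
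Hence for $P_c<P<p^+$ the ground state contains a superfluid core or shell at \emph{every} $r_\omega$.

\subsection{Dependence of $T_c$ on $r_\omega$}
\label{sec:Tc}

Let $\eta^-<0$, fix $R$, and let $r_\omega\to\infty$.
We show the following.

(a) If $R<R_c$, the cloud is normal at all temperatures once $r_\omega$ is large enough.

(b) If $R>R_c$, then
\begin{equation}
T_c=\frac{\gamma\,T_{FL}}{3\ln r_\omega}\,[1+o(1)].
\label{eq:Tc}
\end{equation}
Since $T_{FL}=r_\omega R^{-1/3}T_{FH}$, this is Eq.~(\ref{eq:intro}).

(c) At $T_c$ one has $N_b/N_L\to R_c$ and $-\mu_H/T_c=\ell+o(1)$, where
\begin{equation}
\ell=3\,W\!\left[\frac{\gamma r_\omega}{3}\Big(\frac{6}{R-R_c}\Big)^{1/3}\right]
\label{eq:ell}
\end{equation}
and $W$ is the Lambert function.

(d) If $R>R_c$ and $\eta^+>0$, then for any fixed $t<1$ and large $r_\omega$ the cloud contains a superfluid at all $T\le tT_c$.

The model of Ref.~\cite{Bausmerth} gives $\eta^+>0$ at least up to mass ratio $6.7$, which covers K-Dy.
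Statements (a)--(c) do not depend on the sign of $\eta^+$.

In the derivation we use units with $T_{FL}=1$.
We consider an arbitrary sequence of equilibrium states with $r_\omega\to\infty$, and pass to subsequences when needed.

\emph{Step 1: bounds on the chemical potentials.}
Equation~(\ref{eq:split}) reads
\begin{equation}
\frac{N_f}{N_L}=6r_\omega^3T^3f_3(e^{\mu_H/T})=R-\frac{N_b}{N_L}\le R+C .
\label{eq:balance}
\end{equation}
Hence $\limsup\mu_H\le0$.
Next, integration by parts along the trap gives
\begin{equation}
\int_0^\infty\!du\,\sqrt u\,(n_L+\kappa n_H)=\frac12\int_0^\infty\!\frac{du}{\sqrt u}\,\mathcal P .
\end{equation}
Since $\mathcal P$ is at least the pressure of the ideal light gas at $T=0$, we get $\mu_L^3\le1+\kappa R$.
We may thus assume that $\mu_L\to\mu_L^*\in[-\infty,1]$ and $\mu_H\to\mu_H^*\in[-\infty,0]$.

\emph{Step 2: limits of sequences with $T\to0$.}
In this case $s\to0$ uniformly in the trap.
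By convexity, $n_L$ is bounded by the pressure at $\mu_L+1$, and by Eq.~(\ref{eq:dilute}) it is at most $Ce^{\mu_L-u}$ at large $u$.
With Eq.~(\ref{eq:drag}), dominated convergence therefore applies to both $\omega_L^3N_L$ and $\omega_L^3N_b$.
If $\mu_L^*\le0$, Eq.~(\ref{eq:dilute}) would give $\omega_L^3N_L\to0$, whereas $\omega_L^3N_L=1/6$.
Thus $\mu_L^*>0$, and we set $\eta^*=\mu_H^*/\mu_L^*$.

For finite convex functions that converge pointwise, limits of gradients are subgradients of the limit function (Theorem 24.5 of Ref.~\cite{Rockafellar}).
There are three cases.

If $-\infty<\mu_H^*<0$, the line $(\mu_L^*-u,\mu_H^*)$ meets each ray of first-order transitions at most once, and there are at most countably many such rays.
The densities then converge for almost all $u$, so that
\begin{equation}
|\mu_H^*|=\Gamma(\eta^*),\qquad N_b/N_L\to\rho(\eta^*).
\label{eq:limit}
\end{equation}

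If $\mu_H^*=0$, the limiting local concentration is at least $x(0^-)$.
Since $\rho(\eta)$ is an average of $x$ over negative arguments, $\liminf N_b/N_L\ge x(0^-)\ge R_c$.

If $\mu_H^*=-\infty$, convexity gives $n_H\le\mathcal P(\mu_L-u,0,T)/|\mu_H|\to0$, so $N_b/N_L\to0$.

\emph{Step 3: upper bound on $T_c$.}
Suppose that every state of the sequence contains a superfluid.
If $\mu_H/T$ is bounded below, Eq.~(\ref{eq:balance}) forces $T\to0$ and $\mu_H\to0$, so $\eta^*=0$.

Otherwise we may assume $\mu_H/T\to-\infty$.
Fix $\eta'<\eta^-$.
If $\mu_H\le\eta'\mu_L$ at the center, then
\begin{equation}
\mu_H-\kappa u\le\eta'\mu_L\le\eta'(\mu_L-u)
\end{equation}
for all $u\ge0$.
Equation~(\ref{eq:normal}) would then hold throughout the cloud, leaving no superfluid core or shell.
So eventually $\mu_H>\eta'\mu_L$.
This makes $\mu_H$ bounded, whence $T\to0$, and it gives $\eta^*\ge\eta^-$ because $\eta'$ is arbitrary.

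In both cases Step 2 yields
\begin{equation}
\liminf N_b/N_L\ge R_c,\qquad|\mu_H^*|\le\gamma .
\end{equation}
Since $N_f\ge0$, the first inequality requires $R\ge R_c$, which proves (a).
If $T\ge t\gamma/(3\ln r_\omega)$ with $t>1$, the second inequality gives $e^{\mu_H/T}\ge r_\omega^{-3/t+o(1)}$.
Then $N_f/N_L$ diverges, contradicting Eq.~(\ref{eq:balance}).
This proves the upper bound in (b).

\emph{Step 4: lower bound on $T_c$.}
Let $R>R_c$ and $T\le t\gamma/(3\ln r_\omega)$ with $t<1$.
If $\mu_H^*\ge-t\gamma$, then $\eta^*>\eta^-$, because $\Gamma$ is strictly decreasing.
If $\mu_H^*<-t\gamma$, then eventually $e^{\mu_H/T}\le r_\omega^{-3}$, so that $N_f/N_L\le6T^3\to0$ and $N_b/N_L\to R$.
This excludes $\mu_H^*=-\infty$ and gives $\rho(\eta^*)=R>R_c$.
Again $\eta^*>\eta^-$.

If $\eta^*<0$, the limiting local ratio runs from $\eta^*$ to $-\infty$ and passes through the superfluid sector.
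By (A3), part of the cloud is then superfluid at large $r_\omega$.
If $\eta^*=0$ and $\eta^+>0$, the center is superfluid.

Finally, if $3T\ln r_\omega\to t\gamma$ with $t>0$, the logarithm of Eq.~(\ref{eq:balance}) gives
\begin{equation}
|\mu_H^*|\ge t\gamma .
\label{eq:mulower}
\end{equation}
For such temperatures $\eta^*=0$ cannot occur, whatever the sign of $\eta^+$.
This completes the proof of (b) and (d).

\emph{Step 5: the state near $T_c$.}
For $0<t\le1$, define $\eta_t$ by $\Gamma(\eta_t)=t\gamma$, and take $t$ close enough to $1$ that $\rho(\eta_t)<R$.
At $T=tT_c$, Eq.~(\ref{eq:mulower}) gives $\eta^*\le\eta_t$, so $\limsup N_b/N_L\le\rho(\eta_t)$.
Hence $N_f/N_L$ stays away from both $0$ and $\infty$.
Equation~(\ref{eq:balance}) then gives $-\mu_H/T\simeq3\ln r_\omega$, so that
\begin{equation}
\mu_H^*=-t\gamma,\qquad N_f/N_L\to R-\rho(\eta_t).
\label{eq:near}
\end{equation}
At $t=1$, and with $y=-\mu_H/T$, Eq.~(\ref{eq:balance}) becomes
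\begin{equation}
6\gamma^3r_\omega^3\,y^{-3}e^{-y}=R-R_c+o(1).
\end{equation}
Its solution is $y=\ell+o(1)$, which proves (c).

The physical picture is as follows.
The light cloud binds heavy atoms with an energy of order $T_{FL}$, and $T_c$ is the temperature at which all but $R_cN_L$ of them have evaporated into their own wide trap.
The separation of the two clouds at large $r_\omega$, anticipated in Ref.~\cite{Pini} from a balance of kinetic and interaction energies, is thus driven at $T_c$ by entropy.
The core at $T_c$ approaches its ground state, which is why only ground-state constants appear.
At equal populations, the coefficient of $r_\omega/\ln r_\omega$ in $T_c/T_{FH}$ lies between $0.09$ and $0.16$ for K-Dy, and between $0.12$ and $0.16$ for Li-Cr.

Mass imbalance is essential for this growth.
If $\eta^->0$, Eq.~(\ref{eq:normal}) with $\eta'=0$ shows that a superfluid anywhere in the cloud requires $\mu_H>-\ell_0T$ at the center.
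Equation~(\ref{eq:split}) then gives, for every $r_\omega$,
\begin{equation}
\Big(\frac{T_c}{T_{FH}}\Big)^3\le\frac{1+C/R}{6f_3(e^{-\ell_0})}.
\label{eq:bounded}
\end{equation}
With the measured sign of $\eta^-$ \cite{Nascimbene}, $T_c/T_{FH}$ therefore remains bounded for equal masses.

\subsection{Critical entropy}
\label{sec:entropy}

Compressing a trap also heats the gas, so a larger $T_c$ does not by itself make the superfluid easier to reach.
The relevant quantity for a slow ramp is the entropy $S$.
The integrated pressure is homogeneous of degree $4$ in $(\mu_L,\mu_H,T)$, and Euler's relation reads
\begin{equation}
TS=4\int\! d\mathbf r\,\mathcal P-\mu_LN_L-\mu_H(N_b+N_f).
\label{eq:Euler}
\end{equation}
We evaluate it for the states of Step 5.
The ideal part $\int d\mathbf r\,\mathcal P_H^0\simeq TN_f$ is $o(N_L)$ in our units.
The remainder $\mathcal P-\mathcal P^0_H$ is the integral of $n_L$ over $\mu_L$, so it is dominated as in Step 2.
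Its integral over the trap, divided by $N_L$, converges to the ground-state value.
In that ground state, Eq.~(\ref{eq:Euler}) holds with $S=N_f=0$.
All terms on the right-hand side therefore cancel in the limit, except $-\mu_HN_f$.
With Eq.~(\ref{eq:near}), we obtain
\begin{equation}
S(tT_c)=3\,[N_H-\rho(\eta_t)N_L]\,\ln r_\omega\,[1+o(1)].
\label{eq:St}
\end{equation}
In particular, the critical entropy is
\begin{equation}
S_c=3\,(N_H-R_cN_L)\,\ln r_\omega\,[1+o(1)].
\label{eq:Sc}
\end{equation}

The entropy increases with $T$.
By Eq.~(\ref{eq:St}), a cloud with any fixed entropy per particle has $T<tT_c$, for some $t<1$, once $r_\omega$ is large enough.
Statement (d) then applies.
For $P>P_c$ and $\eta^-<0<\eta^+$, \emph{an adiabatic increase of $r_\omega$ produces a superfluid from any initial entropy, without removing atoms}.
This extends to arbitrary entropy the ground-state ramp discussed in Ref.~\cite{Bausmerth}.
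The required $r_\omega$ grows exponentially with the initial entropy per particle.

\section{Concluding remarks}
\label{sec:concl}

Under assumptions (A1)--(A3), we have obtained the phase boundary of a trapped mass-imbalanced unitary Fermi gas at fixed polarization and large trap-frequency ratio.
The increase of $T_c/T_{FH}$ found numerically in Ref.~\cite{Pini} continues without bound for $P>P_c$, following Eq.~(\ref{eq:intro}), and the critical entropy diverges according to Eq.~(\ref{eq:Sc}).
For $P<P_c$, a large ratio removes the superfluid altogether.
These statements do not rely on the $t$-matrix approximation, on the order of the transition, or on where in the trap it occurs.
At finite $r_\omega$, Eqs.~(\ref{eq:mono}) and (\ref{eq:ratio}) are constraints against which any calculation can be tested.

The results have three limitations.
First, the expansion parameter at large $r_\omega$ is $1/\ln r_\omega$, and we have not bounded the rate of convergence.
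Equation~(\ref{eq:Tc}) should not be used as a numerical prediction at $r_\omega=3.6$ or $7$, where the curves of Ref.~\cite{Pini} remain the quantitative reference.
Second, the brackets of Table~\ref{tab} depend on the inputs of Sec.~\ref{sec:homo}, of which $\bar x$ is the least certain, although the sign of $\eta^-$ tolerates a large error in it.
Third, we have assumed equilibrium in harmonic traps of unlimited depth, with the large-$N$ limit taken first.
At finite atom number, the local-density approximation requires at least $N_L^{1/3}\gg\ln r_\omega$.

A single ground-state calculation of $h(\eta)$ for $\eta\le\eta^-$ would fix both $\gamma$ and $R_c$ through Eq.~(\ref{eq:J}).
It would turn Eqs.~(\ref{eq:Tc}) and (\ref{eq:Sc}) into parameter-free predictions for experiments with species-selective traps.

\begin{thebibliography}{99}

\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. {\bf 92}, 090402 (2004).

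\bibitem{Ravensbergen} C. Ravensbergen, E. Soave, V. Corre, M. Kreyer, B. Huang, E. Kirilov, and R. Grimm, Phys. Rev. Lett. {\bf 124}, 203402 (2020).

\bibitem{Neri} E. Neri, A. Ciamei, C. Simonelli, I. Goti, M. Inguscio, A. Trenkwalder, and M. Zaccanti, Phys. Rev. A {\bf 101}, 063602 (2020).

\bibitem{Lin} G.-D. Lin, W. Yi, and L.-M. Duan, Phys. Rev. A {\bf 74}, 031604(R) (2006).

\bibitem{Pao} C.-H. Pao, S.-T. Wu, and S.-K. Yip, Phys. Rev. A {\bf 76}, 053621 (2007).

\bibitem{Parish} M. M. Parish, F. M. Marchetti, A. Lamacraft, and B. D. Simons, Phys. Rev. Lett. {\bf 98}, 160402 (2007).

\bibitem{Baarsma} J. E. Baarsma, K. B. Gubbels, and H. T. C. Stoof, Phys. Rev. A {\bf 82}, 013624 (2010).

\bibitem{Gezerlis} A. Gezerlis, S. Gandolfi, K. E. Schmidt, and J. Carlson, Phys. Rev. Lett. {\bf 103}, 060403 (2009).

\bibitem{Bausmerth} I. Bausmerth, A. Recati, and S. Stringari, Phys. Rev. A {\bf 79}, 043622 (2009).

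\bibitem{Orso} G. Orso, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 77}, 033611 (2008).

\bibitem{Bulgac} A. Bulgac and M. M. Forbes, Phys. Rev. A {\bf 75}, 031605(R) (2007).

\bibitem{Chevy} F. Chevy, Phys. Rev. A {\bf 74}, 063628 (2006).

\bibitem{Pini} M. Pini, P. Pieri, R. Grimm, and G. Calvanese Strinati, \emph{Beyond-mean-field description of a trapped unitary Fermi gas with mass and population imbalance}, arXiv:2012.01833.

\bibitem{StamperKurn} D. M. Stamper-Kurn \emph{et al.}, Phys. Rev. Lett. {\bf 81}, 2194 (1998).

\bibitem{Viverit} L. Viverit, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 63}, 033603 (2001).

\bibitem{Onofrio} R. Onofrio and C. Presilla, arXiv:cond-mat/0403612.

\bibitem{Catani} J. Catani \emph{et al.}, Phys. Rev. Lett. {\bf 103}, 140401 (2009).

\bibitem{Karpov} K. Karpov, J. Auch, E. Heidt, F. Kiesel, A. De Martino, and C. Gro{\ss}, \emph{Isothermal compression of a Fermi gas to deep quantum degeneracy}, arXiv:2607.15616.

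\bibitem{Schwenk} A. Bulgac, M. M. Forbes, and A. Schwenk, Phys. Rev. Lett. {\bf 97}, 020402 (2006).

\bibitem{Petrov} D. S. Petrov, Phys. Rev. A {\bf 67}, 010703(R) (2003).

\bibitem{VanHoucke} K. Van Houcke, F. Werner, and R. Rossi, Phys. Rev. B {\bf 101}, 045134 (2020).

\bibitem{Ramos} E. Ramos Rodr\'iguez, G. Orso, and K. Van Houcke, \emph{From mobile to static: capturing the onset of the orthogonality catastrophe in the mass-imbalanced Fermi polaron}, arXiv:2612.34543.

\bibitem{Ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science {\bf 335}, 563 (2012).

\bibitem{Nascimbene} S. Nascimb\`ene, N. Navon, K. J. Jiang, F. Chevy, and C. Salomon, Nature {\bf 463}, 1057 (2010).

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, Princeton, 1970).

\end{thebibliography}
\end{document}
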